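\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{The Picard Lattices of All K3-Surfaces\\ in the Three Polyhedral Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barth and Sarti attached a pencil of K3-surfaces to each of the three polyhedral groups. They computed the Picard lattice for the members of Picard number $19$, and for four members of Picard number $20$ in each pencil. We determine the Picard lattice of every member. The period map identifies the base of the pencil (modulo an involution in the tetrahedral case) with the Atkin--Lehner quotient of a Shimura curve. The three curves have discriminant $15$, discriminant $21$ and level $2$, and discriminant $330$. We deduce that the pencils contain exactly $15$, $25$ and $31$ surfaces of Picard number $20$ with rational parameter, and we compute these parameters.
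\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

This note determines where the Picard number jumps in the three pencils of [BS], and which lattices appear there. For $n=6,8,12$ let $G_n\subset SO(4,\R)$ be the bi-tetrahedral, bi-octahedral and bi-icosahedral group. It preserves the quadratic form $q$ and Sarti's polynomial $s_n$ of degree $n$, see [S1]. Put
$$X_\lambda:\ s_n+\lambda q^{n/2}=0,\qquad Y_\lambda:=\mbox{minimal resolution of }X_\lambda/G_n .$$
By [BS] each $Y_\lambda$, $\lambda\in\C$, is a K3-surface of Picard number $\rho\ge19$. Theorem 6.1 of that paper gives its Picard lattice under the hypothesis $\rho=19$, and Theorem 6.2 gives it for the four nodal $X_\lambda$, where $\rho=20$.

The transcendental lattices in these cases were computed by Barth and published in [S3]. Bonnaf\'e and Sarti [BoS] extended the construction to complex reflection groups. For $n=12$ they found equations and elliptic fibrations, and they record that at least four members have $\rho=20$. These results do not say which smooth $X_\lambda$ give $\rho=20$.

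In sect.~2 we identify the period space with the full Atkin--Lehner quotient of a Shimura curve $X_0^D(M)$. In sect.~3 we compute the degree of the period map from the behaviour of the holomorphic $2$-form near the quadric $q=0$. In sect.~4 this gives the Picard lattice of every $Y_\lambda$, and the number of parameters at which each lattice occurs. Sects.~5 and 6 treat rational parameters. The outcome is
$$\begin{array}{l|ccc}
n&6&8&12\\ \hline
(D,M)&(15,1)&(21,2)&(330,1)\\
\mbox{degree of the period map}&2&1&1\\
\mbox{number of }\lambda\in\Q\mbox{ with }\rho=20&15&25&31
\end{array}$$
Theorem 6.1 lists these parameters. At every other rational $\lambda$ the Picard number is $19$.

Elkies [E2] used K3-surfaces with $\rho\ge 19$ to compute Shimura curves. Period maps of other symmetric pencils were studied by Smith [Sm] and Hashimoto [H]. Coordinates of CM-points for the first two of our Shimura curves occur in [E1] and [GY]; what is new there is the identification with the pencils. We compute all coordinates by one method, which also covers $D=330$. It combines the counting argument of Gross and Zagier [GZ] with $p$-adic theta functions, which were used for singular moduli by Giampietro and Darmon [GD] and by Daas [Da].

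\section{Notations and conventions}

The normalization of $s_n$ is that of [S1] and [BS]. The nodal parameters are $\lambda_1,\dots,\lambda_4$, and $\Sigma:=\C\setminus\{\lambda_1,\dots,\lambda_4\}$. From [BS, sects.~3--5] we use the following facts. All quotients $X_\lambda/G_n$ have only rational double points. Over $\Sigma$ the $Y_\lambda$ form a smooth family of K3-surfaces. They carry $19$ rational curves, permuted by monodromy, which span a lattice $V$ of rank $19$.

By [S3, Table 1] the lattice $T:=V^\perp\subset H^2(Y_\lambda,\Z)$ is, for $n=6,8,12$,
$$\begin{pmatrix}2&1\\1&8\end{pmatrix}\oplus\la-6\ra,\qquad
\la6,28,-2\ra,\qquad
\begin{pmatrix}4&2\\2&34\end{pmatrix}\oplus\la-30\ra .$$
The same table gives the determinants of the transcendental lattices of the $Y_{\lambda_i}$. We list them together with a new parameter $u$:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{r|l|l|l}
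n&\lambda_1,\dots,\lambda_4&\mbox{determinants}&u(\lambda)\\ \hline
6&-1,\,-\frac23,\,-\frac7{12},\,-\frac14&15,\,60,\,60,\,15&(8\lambda+5)^2/9\\
8&-1,\,-\frac34,\,-\frac9{16},\,-\frac59&28,\,84,\,168,\,112&4\lambda+4\\
12&-\frac3{32},\,-\frac{22}{243},\,-\frac2{25},\,0&660,\,1320,\,792,\,132&-25\lambda/2
\end{array}$$
(The value $440$ in [BS, Theorem 6.2] should read $1320$.)

For a lattice $L$ we write $L_p=L\otimes\Z_p$, and $L(c)$ for $L$ with its form multiplied by $c$. The pair $(D,M)$ is as in the introduction, and $N:=DM$. By $\oo_d$ we denote the imaginary quadratic order of discriminant $d<0$, and by $f$ its conductor.

\begin{defi}
a) A prime is {\em ramified for} $d$ if it divides $d$ but not $f$.

b) The discriminant $d$ is {\em admissible} if no prime factor of $D$ divides $f$ or splits in $\Q(\sqrt d)$, and if moreover $d\not\equiv5\bmod8$ in the case $M=2$.

c) $h^*(d)$ is the order of the class group of $\oo_d$ modulo the prime ideals over those $p\mid N$ which are ramified for $d$.

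d) $\kappa(d)$ is the product of the primes dividing $n/2$ which are not ramified for $d$.
\end{defi}

Let $B$ be the quaternion algebra over $\Q$ of discriminant $D$, and $\OO\subset B$ an Eichler order of level $M$. Let $S$ be the quotient of $\C\setminus\R$ by the normalizer of $\OO$ in $B^\times$. This compact curve is the quotient of $X_0^D(M)$ by all Atkin--Lehner involutions $w_m$, $m\mid N$. We give it its canonical model over $\Q$. The order of the stabilizer, modulo $\Q^\times$, of a point over $z\in S$ is called $e_z$. A {\em CM-point} is the image of a fix-point of $K^\times$, for an imaginary quadratic field $K\subset B$. Its discriminant is that of $K\cap\OO$.

We need the following results of Eichler and Shimura, see [V, Ch.~30, 39] and [GR, sect.~5].

\begin{itemize}
\item[(A)] The hyperbolic area of $S$ is $2\pi\chi$, where $\chi=\frac16\prod_{p|D}\frac{p-1}2\prod_{p|M}\frac{p+1}2$. So $\chi=\frac13,\frac34,\frac56$.
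\item[(B)] CM-points of discriminant $d$ exist if and only if $d$ is admissible. They form one Galois orbit over $\Q$, of length $h^*(d)$.
\item[(C)] Two optimal embeddings of a quadratic order into $\OO_p$ are conjugate under the normalizer of $\OO_p$.
\end{itemize}

The elements $3+\sqrt{-3}$, $1+\sqrt{-1}$ and $\sqrt{-m}$, $m\mid N$, give the following points with $e_z>1$. Each of them has $h^*(d)=1$.
$$\begin{array}{r|cc|l}
n&d_\infty&e&\mbox{discriminants with }e=2\\ \hline
6&-3&6&-12,\,-15,\,-60\\
8&-4&4&-7,\,-28,\,-84,\,-168\\
12&-3&6&-88,\,-132,\,-660,\,-1320
\end{array}$$
In each row $-2+\sum(1-1/e)=\chi$. So $S$ has genus $0$, and these are all its {\em elliptic points}. The one of discriminant $d_\infty$ is called $z_\infty$.

\section{Quaternion orders}

Let $\mathcal{D}=\{[\omega]\in\PP(T\otimes\C):\ \omega^2=0,\ \omega\bar\omega>0\}$.

\begin{lemm}
There is a lattice $L\subset T\otimes\Q$, with rescaled form, such that $O(L_p)=O(T_p)$ for all $p$ and the even Clifford algebra $C^+(L)$ is an Eichler order of level $M$ in $B$. Hence $O(T)\backslash\mathcal{D}=S$.
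\end{lemm}

Proof. Over $\Q$ the form is $\la2,30,-6\ra$, $\la6,28,-2\ra$, $\la4,33,-30\ra$. The even Clifford algebras are $(-15,3)$, $(-42,3)$, $(-33,30)$, of discriminants $15$, $21$, $330$.

For $n=6,12$ we have $T_3\simeq\la\varepsilon_1,3\varepsilon_2,3\varepsilon_3\ra$ with units $\varepsilon_i$. Put $T^\#:=(T^\vee\cap\frac13T)(3)$. This lattice has the same local orthogonal groups as $T$, and $\det T^\#=\frac13\det T$.

{\em The case $n=6$:} Take $L=T^\#$.

{\em The case $n=12$:} The lattice $T^\#(\frac12)$ is odd of determinant $-165$. Let $L$ be its even sublattice. The unimodular lattice $T_2(\frac12)$ is anisotropic, so its primitive vectors have squares $\not\equiv0\bmod4$. Thus $T_2=\{x\in T\otimes\Q_2: x^2\in2\Z_2\}$, which is invariant under every isometry.

{\em The case $n=8$:} The vectors $x\in T$ with $8\mid x^2$ form the sublattice $L'=2T+\Z(1,1,1)$ of index four. Take $L=L'(\frac14)$. Conversely $2T$ is generated by the $x\in L'$ with $x^2\equiv8\bmod16$. Both descriptions hold over $\Z_2$ too.

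In all cases $L$ is even of determinant $-2N$. So $C^+(L)$ has the square-free reduced discriminant $N$, and is an Eichler order $\OO$ of level $M$. Under $SO(T\otimes\Q)=B^\times/\Q^\times$ the stabilizer of $L$ is the normalizer of $\OO$, globally and locally [V, Ch.~22]. Finally $O(T)=\{\pm1\}\times SO(T)$, and $\mathcal D\simeq\C\setminus\R$ equivariantly. \qed

A point of $\mathcal D$ lies over a CM-point if and only if it lies in $P\otimes\C$ for a primitive positive definite sublattice $P\subset T$ of rank two. Its field is $K=C^+(P\otimes\Q)$.

\begin{prop}
If this CM-point has discriminant $d$, then $\det P=\kappa(d)^2|d|$. The number $\det P$ determines $d$, and $d$ determines the genus of $P$.
\end{prop}

Proof. Let $P_L:=L\cap(P\otimes\Q)$, with the form of $L$. Extending a basis of $P_L$ to a basis of $L$ we see that $K\cap\OO=C^+(P_L)$. So $|d|=\det P_L$. The quotient $\det P/|d|$ is a rational square, and it is a unit at the primes not dividing $n/2$. Three primes remain.

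{\em $p=3$, $n=6,12$:} As $T_3$ is anisotropic, it consists of all vectors with square in $\Z_3$. So $P_3$ has a diagonal form with entries of valuation $0$ or $1$. They are not both units, because $T$ has rank one modulo $3$. Hence $v_3(\det P)\in\{1,2\}$, whereas $v_3(d)\in\{0,1\}$.

{\em $p=2$, $n=12$:} Up to a unit, $\det P_2(\frac12)$ is the square of a primitive normal vector in $T_2(\frac12)$. Hence $v_2(\det P)\in\{2,3\}$, whereas $v_2(d)\in\{0,2,3\}$.

In both cases the two valuations have the same parity, which gives the formula at $p$.

{\em $p=2$, $n=8$:} Let $P$ be the kernel of the primitive linear form $(l_1,l_2,l_3)$. Then $\det P=4m$ with $m=42l_3^2-14l_1^2-3l_2^2$. If $l_1+l_2+l_3$ is odd, then $P\cap L'$ has index four in $P$. So $|d|=4m$ with $m\equiv1,2\bmod4$, and $2$ is ramified for $d$. If the sum is even, the index is two. So $|d|=m$, which is $\equiv7\bmod8$ or $\equiv0,12\bmod16$, and $2$ is not ramified for $d$.

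A prime dividing $n/2$ is ramified for $d$ if and only if it is ramified for $\kappa(d)^2d$. So $\det P$ determines $\kappa(d)$ and $d$. By (C) and Lemma 2.1, two sublattices with the same $d$ are conjugate under $O(T_p)$ for every $p$. \qed

\section{The period map}

The periods of the $Y_\lambda$ define a holomorphic map $\psi:\Sigma\to S$, which lifts locally to $\mathcal D$.

\begin{lemm}
The map $\psi$ extends to a non-constant morphism $\PP_1\to S$. For every $\lambda\in\C$, the transcendental lattice of $Y_\lambda$ is the smallest primitive sublattice of $T$ whose complexification contains a given point of $\mathcal D$ over $\psi(\lambda)$.
\end{lemm}

Proof. Pass to a torsion-free normal subgroup of finite index in $SO(T)$. Then $\psi$ lifts to a map from a finite cover of $\Sigma$ to a compact curve of genus $\ge2$. By Picard's theorem this map extends over the punctures, and so does $\psi$.

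The second statement is clear on $\Sigma$. Near $\lambda_i$ the surfaces $X_\lambda/G_n$ form a flat family with rational double points. After a finite base change it has a simultaneous minimal resolution [A], with central fibre $Y_{\lambda_i}$. The periods of this family are continuous, so the statement holds at $\lambda_i$. The determinants in sect.~1 now show $\psi(\lambda_1)\ne\psi(\lambda_2)$. \qed

\begin{prop}
$\chi\cdot\deg\psi\le1-2/n$.
\end{prop}

Proof. Let $\Omega=\sum(-1)^ix_i\,dx_0\wedge\dots\widehat{dx_i}\dots\wedge dx_3$, and put
$$\omega_\lambda:={\rm Res}_{X_\lambda}\frac{q^{n/2-2}\,\Omega}{s_n+\lambda q^{n/2}},\qquad
\varphi(\lambda):=-\log\int_{X_\lambda}\omega_\lambda\wedge\bar\omega_\lambda\qquad(\lambda\in\Sigma).$$
The form $\omega_\lambda$ is $G_n$-invariant. The induced form on $Y_\lambda$ is square integrable, hence holomorphic. It is non-zero and depends holomorphically on $\lambda$. Let $\tau(\lambda)$ be a local lift of $\psi$ to the upper half plane. Then the integral equals $|g(\lambda)|^2({\rm Im}\,\tau)^2$, with $g$ holomorphic and without zeros. Therefore $\Delta\varphi=2|\tau'|^2/({\rm Im}\,\tau)^2$, and (A) gives
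\begin{equation}
\frac1{2\pi}\int_\Sigma\Delta\varphi=2\chi\deg\psi .
\end{equation}

We bound $\varphi$ from above by integrating over a small piece of $X_\lambda$ only. A piece near a smooth point of $X_{\lambda_i}$ with $q\ne0$ shows that $\varphi$ is bounded above near $\lambda_i$. So $\varphi$ extends to a subharmonic function on $\C$.

Next take a point with $q=0$ and $s_n\ne0$. There are local coordinates $y_1,y_2,y_3$ with $y_3^{n/2}=-q^{n/2}/s_n$. For large $\lambda$ the surface $X_\lambda$ meets this chart in the sheets $y_3^{n/2}=1/\lambda$. On these sheets
$$\omega_\lambda=a(y)\,y_3^{n/2-1}\,dy_1\wedge dy_2,$$
where $a$ is a unit independent of $\lambda$. Hence $\varphi(\lambda)\le(2-4/n)\log|\lambda|+{\rm const}$. By Jensen's formula the left side of (1) is at most $2-4/n$. \qed

\begin{theo}
There is an isomorphism $u:S\to\PP_1$, defined over $\Q$, with $u(\psi(\lambda))=u(\lambda)$. Its values at the elliptic points are
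$$\renewcommand{\arraystretch}{1.25}\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccc|ccccc|ccccc}
n&\multicolumn{4}{c|}{6}&\multicolumn{5}{c|}{8}&\multicolumn{5}{c}{12}\\ \hline
|d|&3&12&15&60&4&7&84&168&28&3&132&88&660&1320\\
u&\infty&0&1&\frac1{81}&\infty&0&1&\frac74&\frac{16}9&\infty&0&1&\frac{75}{64}&\frac{275}{243}
\end{array}$$
\end{theo}

Proof. Proposition 3.1 gives $\deg\psi=1$ for $n=8,12$, and $\deg\psi\le2$ for $n=6$.

Let $n=6$. Left multiplication by an element of order eight in the binary octahedral group normalizes $G_6$ and fixes $q$. So it acts on the space of invariant sextics, which is spanned by $s_6$ and $q^3$ [S1]. On the quadric $\PP_1\times\PP_1$ the form $s_6$ is a product of two binary sextics, each vanishing at the vertices of an octahedron. Our element changes the sign of one factor. Hence it acts on the pencil by $\lambda\mapsto c-\lambda$. It permutes the $\lambda_i$, so $c=-5/4$. Thus $Y_\lambda\simeq Y_{c-\lambda}$. When $\rho=19$ this implies $\psi(\lambda)=\psi(c-\lambda)$, and so this equation holds identically. Therefore $\psi$ factors through $u(\lambda)$.

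In all three cases we obtain an isomorphism $u$ over $\C$. The discriminant of $\psi(\lambda_i)$ is read off from sect.~1 and Proposition 2.1. At $\lambda\in\Sigma$ the ramification index of $\psi$ is a multiple of $e_{\psi(\lambda)}$, because $\psi$ lifts to $\mathcal D$. So the only possible preimage of $z_\infty$ is $\infty$. For $n=6$ the preimage of the point of discriminant $-12$ must then be the other ramification point $\lambda=-5/8$. This gives the table. Finally $u$ takes the values $0,1,\infty$ at rational points, so it is defined over $\Q$. \qed

\section{Picard lattices}

For admissible $d\ne d_\infty$ let $F_d$ be the monic polynomial whose roots are the values of $u$ at the CM-points of discriminant $d$.

\begin{theo}
a) $F_d$ has rational coefficients and is irreducible of degree $h^*(d)$.

b) If $u(\lambda)$ is a root of $F_d$, then $\rho(Y_\lambda)=20$, the Picard lattice has discriminant $-\kappa(d)^2|d|$, and
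$$NS(Y_\lambda)\simeq U\oplus E_8(-1)^2\oplus P(-1).$$
Here $U$ is the hyperbolic plane, and $P$ is any primitive positive definite sublattice of $T$ of rank two and determinant $\kappa(d)^2|d|$. Different $d$ give different lattices.

c) For all other $\lambda\in\C$ we have $\rho(Y_\lambda)=19$, and $NS(Y_\lambda)$ is the primitive closure of $V$, described in {\rm [BS, Theorem 6.1]}.
\end{theo}

Proof. Part a) follows from (B) and Theorem 3.1. By Lemma 3.1 the transcendental lattice of $Y_\lambda$ has rank two if $\psi(\lambda)$ is a CM-point, and equals $T$ otherwise. This proves c). In the first case it lies in the genus of $P$, by Proposition 2.1. So both sides in b) are even lattices of signature $(1,19)$ with the same discriminant form, on at most two generators. They are isometric by [N, Cor.~1.13.3]. The last assertion of b) is in Proposition 2.1. \qed

CM-points are dense, and $16h^*(d)$ is at least the class number of $\oo_d$, which tends to infinity. This shows:

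\begin{coro}
The parameters with $\rho(Y_\lambda)=20$ are algebraic and dense in $\C$. Only finitely many of them have a given degree over $\Q$.
\end{coro}

\begin{lemm}
The rational CM-points of $S$ are the elliptic points and $18$, $21$, resp.\ $27$ further points. Their discriminants are those in the tables of sect.~6.
\end{lemm}

Proof. If $h^*(d)=1$, the class group is generated by at most four elements of order two. So $d$ has one class per genus, and class number $\le16$. The discriminants of class number $\le16$ are known unconditionally, by [W] and the class number formula for orders. Those with one class per genus are the $101$ classical ones, with $|d|\le7392$, listed in [Bu, pp.~81--82]. From this list one keeps the admissible $d$ with $h^*(d)=1$. \qed

For these $d$ the conductor is $1$ or a power of a prime $g$. Below, terms containing $d/g^2$ are omitted if $f=1$. The prime $g$ is odd only for $d=-147$ and $d=-100$.

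\section{Intersection numbers}

Here we compute the cross-ratio of four rational CM-points up to sign and powers of $2$. We write $r\sim r'$ if $r/r'=\pm2^j$. Throughout, $p$ is an odd prime and $v=v_p$.

\subsection{Uniformization}

Let $B'$ be the definite quaternion algebra whose invariants differ from those of $B$ at $p$ and $\infty$. Put $\Gamma=B'^\times/\Q^\times$, and let $\EE$ be the set of Eichler $\Z[1/p]$-orders of level $M$ in $B'$. We use the following standard description, see [BC, Ch.~III], [KRY, Ch.~3], [YZZ, Ch.~8].

\begin{itemize}
\item[1)] Let $p\nmid N$. Then $S$ has a smooth model over $\Z_p$. Its points with supersingular reduction form the space $\Gamma\backslash(\HH\times\EE)$, where $\HH$ consists of two Lubin--Tate discs. A CM-point has ordinary reduction if and only if $p$ splits in its field. In that case the reduction determines the discriminant up to a power of $p^2$.
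\item[2)] Let $p\mid D$. Then $S(\C_p)=\Gamma\backslash(\HH\times\EE)$, where $\HH=\C_p\setminus\Q_p$. The group $\Gamma$ is transitive on $\EE$, with stabilizer $\Delta\subset PGL_2(\Q_p)$ discrete and cocompact.
\end{itemize}

In both cases a pair $(y,R)$ over $z\in S$ has a stabilizer of order $e_z$. Suppose that $p$ neither splits in $\Q(\sqrt d)$ nor divides $f$. Then $(y,R)$ lies over a CM-point of discriminant $d$ if and only if there is $\alpha\in B'$ with
$$\alpha^2=d,\qquad \Q(\alpha)\cap R=\oo_d[1/p],\qquad y\in\HH(\alpha).$$
This $\alpha$ is unique up to sign. In case 1), $\HH(\alpha)$ is the reduced divisor of canonical liftings for $\Z_p[\alpha]$. In case 2), it is the pair of fix-points of $\alpha$.

For $y\ne y'$ in $\HH$ we define a multiplicity $\iota(y,y')$. In case 1) it is $v(y-y')$, in a formal coordinate, if the two points lie in the same disc, and $0$ otherwise. In case 2) let $r:\HH\to\TT$ be the reduction map to the Bruhat--Tits tree, and $\delta(y)=\max_{a\in\Q_p}v(y-a)$. Then
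\begin{equation}
v(y-y')=\hf\bigl(\delta(y)+\delta(y')\bigr)-\hf\,{\rm dist}\bigl(r(y),r(y')\bigr)+\iota_0(y,y'),
\end{equation}
where $\iota_0\ge0$ is $PGL_2(\Q_p)$-invariant and vanishes unless $r(y)=r(y')$. We put $\iota=\iota_0+\frac14$ if $r(y)=r(y')$ is the midpoint of an edge, and $\iota=\iota_0$ otherwise.

For distinct CM-points $z,w$, represented by $(y,R)$ and $(y',R')$, put
$$(z.w)_p:=\sum_{\gamma\in\Gamma,\ \gamma R'=R}\iota(y,\gamma y').$$
In case 1) this is the intersection number on the smooth model. Indeed, a residue disc is the quotient of a Lubin--Tate disc by a finite group, and the norm of a coordinate is a coordinate on the quotient. If $z$ or $w$ has ordinary reduction, we define $(z.w)_p$ as this intersection number.

\subsection{Cross-ratios}

Three pairs $(n,p)$ need a correction term. We attach to them a ternary form and a number $t$:
$$\begin{array}{c|l|c}
(n,p)&\mbox{form}&t\\ \hline
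(8,3)&7x_1^2+2x_2^2+14x_3^2&4\\
(12,3)&5x_1^2+22x_2^2+110x_3^2&4\\
(12,5)&x_1^2+33x_2^2+33x_3^2&8
\end{array}$$
Let ${\rm rep}(d)$ be the number of integral representations of $|d|$ by this form. For a rational CM-point $z$ of discriminant $d$ put
$$\theta_p(z):=\frac{e_z}{2t}\Bigl(1-\Bigl(\frac dp\Bigr)\Bigr)\bigl({\rm rep}(d)-{\rm rep}(d/g^2)\bigr).$$
For all other $(n,p)$ put $\theta_p=0$.

\begin{lemm}
Let $p\mid D$. In the three cases above $\Delta\backslash\TT$ has two vertices, joined by one edge whose stabilizer has order two. In the other cases it has one vertex. All remaining edges of $\TT$ are inverted by $\Delta$. If $y$ lies over $z$, then $\theta_p(z)$ is the proportion of vertices of the second kind among the one or two vertices nearest to $r(y)$.
\end{lemm}

Proof. The quotient is a tree, because $S$ has genus $0$. Its vertices are the conjugacy classes of Eichler $\Z$-orders $R\subset B'$ of level $M$, with stabilizers ${\rm Aut}\,R$. The mass formula [V, Ch.~25] reads
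$$\sum_R\frac1{|{\rm Aut}\,R|}=\frac1{12}\prod_{\ell\mid D/p}\frac{\ell-1}2\prod_{\ell\mid M}\frac{\ell+1}2 .$$
Its values are
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
(n,p)&(6,3)&(6,5)&(8,7)&(12,11)&(8,3)&(12,3)&(12,5)\\ \hline
\mbox{mass}&\frac16&\frac1{12}&\frac18&\frac1{12}&\frac18+\frac14&\frac16+\frac14&\frac1{12}+\frac18
\end{array}$$

Some order $R_1$ contains $\oo_{d_\infty}$. It contains only one copy, since two copies would generate an order of reduced discriminant $\le d_\infty^2/4<N/p$. So ${\rm Aut}\,R_1$ normalizes $\Q(\sqrt{d_\infty})$. Its order is at most $8$ for $n=8$, and at most $12$ otherwise. For $n\neq 8$, $p=3$ it is at most $6$, since $\sqrt{-3}$ does not normalize $R_1$ then. So $R_1$ accounts for at least the first summand.

In the last three cases write the form as $ax_1^2+bx_2^2+abx_3^2$. Then $B'=(-a,-b)$, with standard generators $i,j$. The elements $\frac12(x_0+x_1i+x_2j+x_3ij)$ with $x_0,\dots,x_3\in\Z$ and integral norm form an order $R_2$ of reduced discriminant $N/p$. It contains no $\oo_{d_\infty}$. Its automorphisms are the $t$ signed permutations of $x_1,x_2,x_3$ of determinant one which preserve the form. This exhausts the mass.

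Consider the stabilizer of the edge joining $R_1$ and $R_2$. Its order divides $t$, so is prime to $p$. It lies in an Iwahori group, so it is cyclic of order dividing $p-1$. Its index in ${\rm Aut}\,R_1$ is at most $p+1$, so it is not trivial. For $p=5$ the dihedral group ${\rm Aut}\,R_1$ of order $12$ has no element of order four. Hence the order is two.

Finally ${\rm rep}(d)-{\rm rep}(d/g^2)$ is the number of optimal embeddings $\oo_d\to R_2$. This is the number of points over $z$ having $R_2$ as a nearest vertex. Multiplying it by $e_z/t$ gives the number of vertices of the second kind nearest to $r(y)$. There is one nearest vertex if $p$ is inert, and there are two if $p\mid d$. \qed

For distinct rational CM-points put
$$\la z,w\ra:=\prod_{p\ \rm odd}p^{\,(z.w)_p+2\theta_p(z)\theta_p(w)} .$$

\begin{prop}
Four distinct rational CM-points $z,z',w,w'$ satisfy
$$\frac{(u(z)-u(w))(u(z')-u(w'))}{(u(z)-u(w'))(u(z')-u(w))}\sim
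\frac{\la z,w\ra\la z',w'\ra}{\la z,w'\ra\la z',w\ra}.$$
\end{prop}

Proof. We compare valuations. For $p\nmid N$ the smooth model is $\PP_1$ over $\Z_p$, and the assertion is the usual formula there.

Let $p\mid D$, and let $y_1,y_2,y_3,y_4\in\HH$ represent $z,z',w,w'$ in $\Delta\backslash\HH$. The product over $\gamma\in\Delta$ of the cross-ratios of $y_1,y_2,\gamma y_3,\gamma y_4$ converges. As a function of $y_1$ it is automorphic with constant multipliers [GP, Ch.~II]. These form a character of finite order, because $\Delta$ is generated by finitely many finite stabilizers. Comparing zeros and poles, we see that the product equals the left side, up to a root of unity.

By (2), the valuation of one factor has two parts. The first is the alternating sum of four values of $\iota_0$. The second is the signed length of the common part of the paths from $r(y_2)$ to $r(y_1)$ and from $\gamma r(y_4)$ to $\gamma r(y_3)$. Cut every edge at its midpoint. As the quotient is a tree, the sum of the second parts over $\gamma$ is the alternating sum of the four expressions
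$$\hf\sum_\epsilon|\Delta_\epsilon|\,c_\epsilon(z)\,c_\epsilon(w).$$
Here $\epsilon$ runs over the half-edges of the quotient, and $\Delta_\epsilon$ is the stabilizer of a lift. The number $c_\epsilon(z)$ is $1$ if $\epsilon$ separates the image of $z$ from the first vertex, and $0$ otherwise.

An inverted edge contributes only if $z$ and $w$ both lie over its midpoint. It then gives a quarter of the order of the stabilizer of that midpoint. The two halves of the edge $R_1R_2$ give $2\min(\theta_p(z),\theta_p(w))$. This equals $2\theta_p(z)\theta_p(w)$, except when both points lie over the midpoint. In that case there is an excess $\frac12$, again a quarter of the order of the stabilizer. These quarters are exactly the effect of replacing $\iota_0$ by $\iota$. \qed

\subsection{Counting}

Given $d$ and $d'$, consider all $x\in\Z$, of either sign, for which
$$k=\frac{dd'-x^2}{4N}$$
is a positive integer. The quaternion algebra $B_x=(d',-Nk)$ is definite. If its invariants differ from those of $B$ at just one finite prime, and this prime is odd, we call it $p(x)$. All other $x$ are discarded. For fundamental $d'$ put
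$$\Phi(d,d'):=\prod_xp(x)^{\mu\nu},\qquad \mu=v_{p(x)}(k)+1-v_{p(x)}(d'),\qquad \nu=\prod_\ell\bigl(v_\ell(k)+1\bigr),$$
where $\ell$ runs over the primes split in $\Q(\sqrt{d'})$. For $n=6$ we also put
$$\Phi(d,-12):=\Phi(4d,-3)\cdot\Phi(d,-3)^{\left(\frac d2\right)}\cdot\Phi(d/4,-3)^2 .$$
The exponent is a Kronecker symbol, and the last factor is omitted if $d/4$ is not a discriminant. Let $z_0,z_1$ be the elliptic points with $u=0,1$.

\begin{prop}
Let $z\ne w$ be rational CM-points of discriminants $d,d'$.

a) Let $p\nmid N$ divide neither conductor. If $(z.w)_p>0$, then $p=p(x)$ for some $x$. In particular $p$ divides the corresponding $k$.

b) If $w$ is one of $z_0,z_1,z_\infty$, then
$$\prod_{p\ \rm odd}p^{(z.w)_p}=\left(\frac{\Phi(d,d')}{\Phi(d/g^2,d')}\right)^{e_ze_w/4},$$
except that for $w=z_\infty$ and $d=-147,-100$ the right side must be multiplied by $g$.
\end{prop}

Proof. Note that $d\ne d'$, by (B). First let $p$ divide neither conductor. If $p$ splits in one of the two fields, then $(z.w)_p=0$ by 1), and no $x$ has $p(x)=p$.

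Otherwise $(z.w)_p$ counts tuples $(\alpha,\beta,y,y',R)$, where $(y,R)$ and $(y',R)$ lie over $z$ and $w$, with associated elements $\alpha$ and $\beta$. These elements do not commute, since $d\ne d'$. So $\Gamma$ acts freely on the tuples. There are four choices of signs, hence
\begin{equation}
(z.w)_p=\frac{e_ze_w}4\sum_{(\alpha,\beta)\bmod\Gamma}\#\{R\}\cdot\sum_{y\in\HH(\alpha),\,y'\in\HH(\beta)}\iota(y,y').
\end{equation}
By Skolem--Noether the classes of pairs correspond to the rational numbers $x=\frac12(\alpha\beta+\beta\alpha)$ with $B_x\simeq B'$. The elements $\xi=(d+\alpha)/2$ and $\xi'=(d'+\beta)/2$ generate an order at a prime $\ell$ if and only if $Nk\in\Z_\ell$. Its reduced discriminant is then $Nk$. So an order $R$ can exist only if $k\in\Z[1/p]$. If $p\nmid N$, then $\xi,\xi'$ lie in the maximal order $\OO'_p$ of the division algebra $B'_p$, so $v(k)\geq 1$. This proves a).

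For b) assume first $d'\ne-12$. Then $d'$ is fundamental, and all its prime factors divide $N$.

{\em The inner sum for $p\nmid N$:} Here $p$ is inert in $\Q(\beta)$. Each disc contains one canonical lifting $y'$. By [G] its endomorphism ring modulo $p^j$ is $\Z_p[\xi']+p^{j-1}\OO'_p$, of reduced discriminant $p^{2j-1}$. So $\xi$ lifts exactly up to $j=(v(k)+1)/2$. This $j$ is the intersection number of $y'$ with $\HH(\alpha)$. The two discs together give $\mu$.

{\em The inner sum for $p\mid D$:} The fix-points $y,\bar y$ of $\alpha$ and $y',\bar y'$ of $\beta$ are the roots of two quadratic forms with discriminants $d,d'$ and resultant $-Nk$. As $p$ is odd, $v(y-\bar y)=\delta(y)$. Adding (2) over the four pairs gives
$$\sum\iota_0-2\,{\rm dist}(r(y),r(y'))=v(Nk)-v(d)-v(d').$$
The point $r(y)$ is a vertex if $v(d)=0$ and a midpoint if $v(d)=1$. So if $r(y)\ne r(y')$, then $v(k)<0$ and the inner sum is zero. If $r(y)=r(y')$, then $v(d)=v(d')$ and the inner sum is $v(Nk)-v(d')$. In all cases it equals $\mu$ if $v(k)\ge0$, and zero otherwise.

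{\em The number of orders:} Let $k\in\Z$. We count the $R\in\EE$ containing $\xi$ and $\xi'$, one prime $\ell\ne p$ at a time.
\begin{itemize}
\item If $\ell\mid D$, or if $\ell\nmid N$ is inert in $\Q(\beta)$, then $\xi'$ lies in a unique maximal order. This order contains $\xi$.
\item If $\ell$ splits in $\Q(\beta)$, then $\xi,\xi'$ generate an Eichler order of level $\ell^{v_\ell(Nk)}$. It lies in $v_\ell(k)+1$ Eichler orders of level $\ell^{v_\ell(N)}$.
\item If $\ell=2=M$ divides $d'$, then $\xi'$ lies in a unique Eichler order of level $2$. The order generated by $\xi,\xi'$ lies in some $M_2(\Z_2)$ and is not maximal. Its image modulo $2$ is a proper subalgebra with a non-zero nilpotent element, hence triangular. So the Eichler order contains $\xi$.
\end{itemize}
The total is $\nu$. To keep only the orders in which $\oo_d$ is optimal, we subtract the same count for $d/g^2$. Now (3) is the assertion at $p$.

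{\em The case $d'=-12$:} The orders in which $\oo_{-12}$ is optimal are the neighbours, in the tree at $2$, of the orders $R$ containing $\oo_{-3}$. The number of neighbours of $R$ containing $\oo_d$ is
$$\begin{array}{c|c|c|c}
\oo_{4d}\not\subset R&\oo_{4d}\subset R,\ \oo_d\not\subset R&\oo_d\subset R,\ \oo_{d/4}\not\subset R&\oo_{d/4}\subset R\\ \hline
0&1&1+\left(\frac d2\right)&3
\end{array}$$
The inner sums do not change when $\alpha$ or $\beta$ is doubled. This gives the definition of $\Phi(d,-12)$.

Finally let $p=g$, so $(d,p)=(-147,7)$ or $(-100,5)$. Then $p$ splits in $\Q(\sqrt d)$, and no $x$ has $p(x)=p$. By 1), $z$ does not meet $z_0$ or $z_1$. The canonical lifting of the reduction of $z$ has discriminant $d/p^2$, so it is $z_\infty$. The Serre--Tate parameter of $z$ is a primitive $p$-th root of unity $\zeta$. Since $e_{z_\infty}=p-1$, we get $(z.z_\infty)_p=(p-1)\,v(\zeta-1)=1$. \qed

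\section{Rational parameters}

\begin{theo}
Let $\lambda\in\Q$. Then $\rho(Y_\lambda)=20$ if and only if $\lambda$ is one of $\lambda_1,\dots,\lambda_4$, or $n=6$ and $\lambda=-5/8$ (where $d=-12$), or $\lambda$ occurs in the table for $n$ below. These are $15$, $25$ and $31$ values for $n=6,8,12$. Their Picard lattices are given by Theorem 4.1 b). For all other rational $\lambda$ the Picard number is $19$.
\end{theo}

The columns $\theta_p$ and $a:b:c$ belong to the proof. A dash means that $u$ is rational but $\lambda$ is not.

{\small\renewcommand{\arraystretch}{1.15}
$$\begin{array}{r|l|l||r|l|l}
\multicolumn{6}{c}{n=6}\\
|d|&a:b:c&\lambda&|d|&a:b:c&\lambda\\ \hline
7&1:1:3&-&147&9:121:7&-\\
28&25:7:3&-&163&253^2:259^2:3&-\\
40&1:5:3&-&195&1:15:1&-17/32,\ -23/32\\
43&1:49:3&-&235&47:3025:3&-\\
48&3:1:1&-&240&121:15:1&7/2,\ -19/4\\
67&121:169:3&-&267&85^2:77^2:81&25/96,\ -145/96\\
115&23:25:3&-&435&261:245:1&-\\
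120&3:5:1&-&555&289:735:1&-109/256,\ -211/256\\
123&25:9:1&-5/32,\ -35/32&795&6413:41405:2187&-
\end{array}$$

$$\begin{array}{r|c|l|l||r|c|l|l}
\multicolumn{8}{c}{n=8}\\
|d|&\theta_3&a:b:c&\lambda&|d|&\theta_3&a:b:c&\lambda\\ \hline
15&\hf&1:1:3&-2/3&312&\hf&13:1:3&-35/48\\
16&1&1:1:1&-1/2&372&1&25:9:1&-39/64\\
60&1&1:3:1&0&408&1&17:9:1&-21/4\\
88&1&1:1:1&-5/4&420&\hf&7:1:3&-5/12\\
100&1&9:1:5&-11/20&532&1&9:7:1&-55/64\\
112&1&1:7:1&1&708&\hf&361:169:3&-407/768\\
120&\hf&5:1:3&-7/12&840&\hf&5:7:3&-43/48\\
148&0&25:1:9&-11/36&1092&\hf&25:7:3&-37/12\\
228&\hf&1:1:3&-13/12&1428&1&49:3:1&45/4\\
232&1&25:29:1&-41/16&1848&1&175:27:121&-309/484\\
280&0&7:1:9&-29/36&&&&
\end{array}$$

$$\begin{array}{r|cc|l|l||r|cc|l|l}
\multicolumn{10}{c}{n=12}\\
|d|&\theta_3&\theta_5&a:b:c&\lambda&|d|&\theta_3&\theta_5&a:b:c&\lambda\\ \hline
67&1&1&25:9:1&-1/8&520&1&\hf&65:1:1&-13/160\\
115&1&\hf&5:1:1&-1/10&555&\hf&1&25:37:3&1/6\\
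147&\hf&1&25:1:21&-2/21&627&\hf&0&11:1:3&-11/150\\
148&0&1&25:1:9&-2/9&708&1&1&225:289:1&9/32\\
163&0&0&169:25:9&-169/1800&715&1&\hf&5:11:1&-1/40\\
168&\hf&1&25:1:3&-1/12&760&1&1&25:49:1&-4\\
187&0&1&25:11:9&-1/18&795&\hf&\hf&5:53:3&1/120\\
232&0&1&625:49:9&-25/288&840&1&\hf&15:7:1&-3/20\\
235&1&\hf&5:1:1&-2/5&1012&1&1&25:99:1&-8\\
267&\hf&0&1:1:3&2/75&1155&\hf&\hf&55:7:3&-11/120\\
280&0&\hf&5:1:9&-4/45&1380&1&\hf&15:1:1&6/5\\
312&1&0&9:1:1&-9/100&1540&1&\hf&55:9:1&-11/160\\
372&\hf&0&1:1:3&-8/75&1848&1&0&33:25:1&-33/100\\
408&\hf&1&25:49:3&1/12&&&&&
\end{array}$$}

Proof. By Theorem 4.1 we have to evaluate $u$ at the non-elliptic points $z$ of Lemma 4.1.

\medskip
{\bf 1)} {\em The odd parts of $u$ and $u-1$.} We have $\theta_p(z_\infty)=0$. For $n=8,12$ we have $\theta_3(z_0)=\theta_3(z_1)=1$, and for $n=12$ also $\theta_5(z_0)=1$, $\theta_5(z_1)=0$. Proposition 5.2 b) gives
$$\la z_0,z_\infty\ra=\la z_1,z_\infty\ra=1,\qquad \la z_0,z_1\ra=3,\,9,\,9\quad\mbox{for }n=6,8,12 .$$
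Define coprime odd positive integers $a,b,c$ by
$$a:b:c=\la z,z_0\ra:\la z,z_1\ra:\la z,z_\infty\ra\la z_0,z_1\ra .$$
Then Proposition 5.1 says that $u=u(z)$ satisfies
\begin{equation}
u\sim a/c,\qquad u-1\sim b/c .
\end{equation}
The tables record $\theta_p(z)$ and $a:b:c$, as evaluated from sects.~5.2 and 5.3.

For example let $n=12$ and $d=-67$. We have $67=5\cdot3^2+22=1+33+33$, with $4$, resp.\ $8$ representations. So $\theta_3=\theta_5=1$. There is no $x$ for $d'=-3$ or $-132$. For $d'=-88$ there are $x=\pm44$, with $k=3$, $p(x)=3$, $\mu=2$, $\nu=1$. Hence $a:b:c=225:81:9=25:9:1$.

For $n=6$ the parameter $\lambda$ is rational only if $u$ is a square. Then $a/c$ is a square too. This excludes the rows with a dash.

\medskip
{\bf 2)} {\em Solving (4).} One of $u$, $u-1$, $u/(u-1)$ is a $2$-adic unit. So $u$ is one of the six numbers
$$\pm\frac ac,\qquad1\pm\frac bc,\qquad\frac a{a\pm b}.$$
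In each remaining row the value $u(\lambda)$, for the tabulated $\lambda$, satisfies (4). In the example it is $25/16$, and there is no other solution.

All further solutions of (4) are listed below, with two exceptions treated at the end. Each is followed by a prime $[p]$, $p\nmid 2N$, dividing the numerator of $u-u(w)$. Here $w$ is the elliptic point of discriminant $d'$, and $u(w)$ is given in Theorem 3.1.
{\small$$\renewcommand{\arraystretch}{1.35}
\begin{array}{r|r|l}
n&d'&|d|:\ u\ [p]\\ \hline
6&-60&195:\ 16\,[37]\\ \hline
8&-28&15:\ \frac13\,[13],\ \frac23\,[5],\ -\frac13\,[19];\quad16:\ -1\,[5],\ \frac12\,[23];\quad60:\ -2\,[17],\ \frac14\,[11],\ -\frac12\,[41];\\
&&88:\ \frac12\,[23];\quad100:\ \frac9{10}\,[79];\quad112:\ \frac18\,[17];\quad120:\ -\frac53\,[31],\ \frac56\,[17];\\
&&228:\ \frac13\,[13],\ \frac23\,[5];\quad280:\ -\frac79\,[23];\quad312:\ -\frac{13}3\,[11];\quad408:\ \frac{17}8\,[5];\quad420:\ \frac76\,[11]\\
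&-168&532:\ \frac92\,[11];\quad840:\ \frac{10}3\,[19]\\ \hline
12&-1320&115:\ 5\,[47];\quad235:\ \frac54\,[23];\quad267:\ \frac13\,[97],\ \frac23\,[113],\ \frac43\,[7];\quad312:\ 9\,[239];\\
&&372:\ \frac13\,[97],\ \frac23\,[113],\ -\frac13\,[89];\quad520:\ 65\,[97];\quad627:\ \frac{11}3\,[7];\\
&&715:\ -10\,[541];\quad840:\ 15\,[337];\quad1380:\ \frac{15}{16}\,[151]\\
&-660&280:\ \frac59\,[71]
\end{array}$$}

By step 1) the points $z_0,z_1,z_\infty$ are distinct modulo $p$. So $u$ is a coordinate on the smooth model, and each listed solution would force $(z.w)_p>0$. This contradicts Proposition 5.2 a). Indeed, for $d'\ne-168$ the prime $p$ divides none of the numbers $k$. For $d'=-168$ it divides only $k=154$, resp.\ $k=798$. There $B_x$ is split at $7$, so $p(x)\ne p$.

The two exceptions occur for $n=8$. They are $u=2$ for $d=-88$, and $u=\frac43$ for $d=-228$. These values are impossible, since we have just shown that they belong to $d=-16$ and $d=-15$. \qed

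\section{Comments}

1) Comment 5 in [BS] asks for the arithmetic meaning of the prime $n-1=5,7,11$, which appears in the discriminants and in the cross-ratio of $\lambda_1,\dots,\lambda_4$. This prime ramifies in $B$, and the double cover of the $\lambda$-line branched at the $\lambda_i$ is a quotient of $X_0^D(M)$. Namely, for $n=8,12$ the involution $w_m$ fixing the points over $\lambda_i$ has $m$ divisible by $n-1$, while over $\infty$ we have $m=2$, resp.\ $3$. For $n=6$ we have $m=3$ over $u=0,\infty$ and $m=15$ over $u=1,\frac1{81}$, so the $\lambda$-line is the quotient by $w_{15}$. The three curves of genus one are therefore
$$X_0^{15}(1),\qquad X_0^{21}(2)/\la w_2,w_3\ra,\qquad X_0^{330}(1)/\la w_2,w_3,w_5\ra .$$

2) If $\rho(Y_\lambda)=19$, then $Y_\lambda\simeq Y_{\lambda'}$ holds if and only if $u(\lambda)=u(\lambda')$. An isomorphism induces a Hodge isometry of $T$, so this follows from Theorem 3.1 and its proof.

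3) In [S2] six more pencils of K3-surfaces are obtained by dividing $X_\lambda$ by subgroups of $G_6$ and $G_8$. A dominant rational map between K3-surfaces preserves the rank of the transcendental lattice. So Theorems 4.1 and 6.1 also give the Picard numbers in those pencils.

4) The irrational parameters with $\rho=20$ are characterized and counted by Theorem 4.1. We have computed the polynomial $F_d$ only in cases where it is linear.

\section{References}

\begin{description}\setlength{\itemsep}{0pt}
\item[A] Artin, M.: Algebraic construction of Brieskorn's resolutions. J. Algebra 29, 330--348 (1974)
\item[BS] Barth, W., Sarti, A.: Polyhedral groups and pencils of K3-surfaces with maximal Picard number. Asian J. Math. 7, 519--538 (2003); numbering as in arXiv:math/0301329
\item[BoS] Bonnaf\'e, C., Sarti, A.: Complex reflection groups and K3 surfaces. I: \'Epijournal G\'eom. Alg\'ebrique 5, Art.~3 (2021); II: arXiv:2112.12400
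\item[BC] Boutot, J.-F., Carayol, H.: Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v{C}erednik et de Drinfeld. Ast\'erisque 196--197, 45--158 (1991)
\item[Bu] Buell, D.A.: Binary Quadratic Forms. Springer 1989
\item[Da] Daas, M.A.: Beyond the Giampietro--Darmon conjecture. arXiv:2607.02306
\item[E1] Elkies, N.D.: Shimura curve computations. Lect. Notes Comput. Sci. 1423, 1--47 (1998)
\item[E2] Elkies, N.D.: Shimura curve computations via K3 surfaces of N\'eron--Severi rank at least 19. Lect. Notes Comput. Sci. 5011, 196--211 (2008)
\item[GP] Gerritzen, L., van der Put, M.: Schottky Groups and Mumford Curves. Lect. Notes Math. 817, Springer 1980
\item[GD] Giampietro, S., Darmon, H.: A $p$-adic approach to singular moduli on Shimura curves. Involve 15, 345--365 (2022)
\item[GR] Gonz\'alez, J., Rotger, V.: Non-elliptic Shimura curves of genus one. J. Math. Soc. Japan 58, 927--948 (2006)
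\item[G] Gross, B.H.: On canonical and quasi-canonical liftings. Invent. Math. 84, 321--326 (1986)
\item[GZ] Gross, B.H., Zagier, D.: On singular moduli. J. Reine Angew. Math. 355, 191--220 (1985)
\item[GY] Guo, J.-W., Yang, Y.: Equations of hyperelliptic Shimura curves. Compos. Math. 153, 1--40 (2017)
\item[H] Hashimoto, K.: Period map of a certain K3 family with an $S_5$-action (with an appendix by T. Terasoma). J. Reine Angew. Math. 652, 1--65 (2011)
\item[KRY] Kudla, S., Rapoport, M., Yang, T.: Modular Forms and Special Cycles on Shimura Curves. Ann. Math. Stud. 161, Princeton 2006
\item[N] Nikulin, V.V.: Integral symmetric bilinear forms and some of their applications. Math. USSR Izv. 14, 103--167 (1980)
\item[S1] Sarti, A.: Pencils of symmetric surfaces in $\PP_3$. J. Algebra 246, 429--452 (2001)
\item[S2] Sarti, A.: Group actions, cyclic coverings and families of K3-surfaces. Canad. Math. Bull. 49, 592--608 (2006)
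\item[S3] Sarti, A.: Transcendental lattices of some K3-surfaces. Math. Nachr. 281, 1031--1046 (2008)
\item[Sm] Smith, J.P.: Picard--Fuchs differential equations for families of K3 surfaces. Thesis, Warwick 2006, arXiv:0705.3658
\item[V] Voight, J.: Quaternion Algebras. Grad. Texts Math. 288, Springer 2021
\item[W] Watkins, M.: Class numbers of imaginary quadratic fields. Math. Comp. 73, 907--938 (2004)
\item[YZZ] Yuan, X., Zhang, S.-W., Zhang, W.: The Gross--Zagier Formula on Shimura Curves. Ann. Math. Stud. 184, Princeton 2013
\end{description}

\end{document}
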